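\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,url,amssymb}
\usepackage{hyperref}
\usepackage[all, cmtip]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Lbar}{{\overline{L}}}
\newcommand{\Cbar}{{\overline{C}}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}
\newcommand{\Sunr}{(\ker \N)_{S\textup{-unr}}}
\newcommand{\defi}[1]{\textsf{#1}}

\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\N}{N}

\numberwithin{equation}{section}

\title{Brauer elements on elliptic surfaces via the lattice of ramification points}
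\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Viray matches $2$-descent on the generic fiber of a genus $1$ fibration with explicit corestrictions of quaternion algebras, and confines the algebras that extend over the surface to a finite group. We give a short proof. A single morphism of short exact sequences, built from the divisors supported on the four ramification points, shows both that the algebras are unramified on the generic fiber and that they are the ones predicted by descent.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \defi{Brauer group} $\Br X$ of a smooth projective variety $X$ is a subgroup of the Brauer group of its function field $\kk(X)$. To evaluate a Brauer--Manin obstruction one wants its elements written as central simple algebras over $\kk(X)$. This is hardest for the \defi{transcendental} elements, which survive over an algebraic closure of the ground field.

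When $X$ is a surface fibered in genus $1$ curves, one can first construct algebras on the generic fiber by descent, and then ask which of them extend over $X$. Wittenberg~\cite{Wit} and Ieronymou~\cite{Ier} did this for K3 surfaces whose Jacobian fibrations have rational $2$-torsion. For elliptic curves in Weierstrass form, the $2$-torsion of the Brauer group was described by Chernousov and Guletski\u{\i}~\cite{CG}. Viray~\cite{Vir} treated arbitrary quartic models, using the descent of Poonen and Schaefer~\cite{PS}.

Her result is the following. Let $X$ be a smooth projective integral surface over an algebraically closed field $k$ of characteristic $0$, and let $\pi\colon X\to W$ be a genus $1$ fibration over a smooth projective curve. Write $C$ for the generic fiber, a curve over $K=\kk(W)$, and $J$ for its Jacobian. We have $\Br X\subseteq\Br C\subseteq\Br\kk(C)$.

\begin{theorem}[Viray]\label{thm:main}
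Suppose that $C$ is given by $y^2=f(x)$ with $\deg f=4$, and put $L=K[\alpha]/(f(\alpha))$. The formula $h(\ell)=\Cor_{\kk(C_L)/\kk(C)}\left((\ell,x-\alpha)_2\right)$ defines the bottom arrow of a commutative diagram
\begin{equation}\label{eq:main}
\xymatrix{
\frac{J(K)}{2J(K)} \ar@{^{(}->}[r]^-{\delta} \ar[rd]_-{x-\alpha}
& \HH^1(K,J[2]) \ar@{->>}[r] \ar@{->>}[d]^{\rho}
& \HH^1(K,J)[2] \ar[d]\\
& \ker\left(\N\colon\frac{L^\times}{L^{\times2}K^\times}\to\frac{K^\times}{K^{\times2}}\right) \ar[r]^-h
& (\Br C)[2].
}
\end{equation}
If $S\subset W$ is any finite set containing the points of bad reduction of $y^2=f(x)$, then the group $\Sunr$ of $S$-unramified classes is finite, and
\[
h^{-1}(\Br X)\subseteq\Sunr.
\]
\end{theorem}

The top row is the Kummer sequence of $J$. The other maps are recalled in \S\ref{sec:maps}, and the group $\Sunr$ in \S\ref{sec:Selmer}.

The main difficulty is the square in~\eqref{eq:main}. In~\cite{Vir}, one first shows that $h(\ell)\in\Br C$ by computing residues, with a formula for the residue of a corestriction that is deduced from the Merkurjev--Suslin theorem. The square is then checked for split $f$ against a known formula for elliptic curves. The general case follows from the surjectivity of corestriction on $\HH^1(-,J[2])$, proved along a tower of three extensions. Creutz and Viray~\cite{CVa} later gave a proof for all hyperelliptic curves. They keep the residue computation, compute the image of $h(\ell)$ in $\HH^1(K,\Pic\Cbar)$ with explicit cocycles, and compare the result with the descent theory of~\cite{PS}. The residues along vertical curves are determined in~\cite{CVb}. These two papers also give presentations of the $2$-torsion in the Brauer groups, which go beyond Theorem~\ref{thm:main} and are not reproved here.

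We work instead with the lattice $\Lambda_0$ of degree $0$ divisors supported on the four points where $y=0$. Twice such a divisor is the divisor of a monomial in the conjugates of $x-\alpha$. Hence the sequence $0\to\Lambda_0\xrightarrow{2}\Lambda_0\to\Lambda_0/2\Lambda_0\to0$ maps to the sequence that defines $\Pic\Cbar$; see~\eqref{eq:key}. The connecting map of the first sequence produces $h$, and that of the second produces $\Br C$. Naturality of connecting maps therefore shows in one step that $h$ is well defined, that it takes values in $\Br C$, and that the square commutes. This replaces the residue computation on $C$, the reduction to split $f$, and the cocycle formula for the corestriction. The residue of a corestriction is not needed on the surface either: over the completion of $K$ at a good point, $h(\ell)$ is a single quaternion algebra.

Several ingredients are borrowed. The module $\Lambda_0/2\Lambda_0$ is the $2$-torsion of the generalized Jacobian used in~\cite{PS}. That its cohomology accounts for these Brauer classes is explained, on the basis of~\cite{CVa}, by Creutz and Srivastava~\cite[\S4]{CS}; see~\cite{BC} for related constructions on other curves. For a single rational torsion class, the link between cyclic algebras and $\HH^1(K,\Pic\Cbar)$ is well known; see for instance~\cite[\S6]{CRR}. The triangle in~\eqref{eq:main} is due to Poonen and Schaefer. We include a direct proof, which needs neither the Weil pairing nor Weil reciprocity. It starts from the familiar fact that norms from $\kk(C)$ to $K(x)$ take square values at the roots of $f$. Finally, the proof that $\Sunr$ is finite is the standard one, as in~\cite{Vir}.

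\subsection*{Outline}
In \S\ref{sec:maps} we construct the vertical maps and prove that the triangle commutes. The map $h$ and the square are treated in \S\ref{sec:h}. In \S\ref{sec:Selmer} we pass from the generic fiber to the surface.

\subsection*{Notation}
We write $\HH^i(K,-)$ for the cohomology of the absolute Galois group $G_K$, and put $\Cbar=C_{\Kbar}$. Let $\iota$ be the involution $(x,y)\mapsto(x,-y)$, and let $\Omega\subset C(\Kbar)$ be the set of its four fixed points $\omega=(\alpha_\omega,0)$. We identify $\Lbar=L\otimes_K\Kbar$ with the algebra of maps $\Omega\to\Kbar$, so that $\alpha(\omega)=\alpha_\omega$, and we view $\mu_2=\{\pm1\}$ as a group of constant maps. Hilbert's Theorem~90 identifies $L^\times/L^{\times2}$ with $\HH^1(K,\mu_2(\Lbar))$; the class of $\ell$ corresponds to $\sigma\mapsto\sigma s/s$, where $s^2=\ell$. The symbol $(a,b)_2$ denotes the class of a quaternion algebra, and corestriction from a product of fields is the sum of the corestrictions from the factors.

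By Tsen's theorem, $K$ and $\kk(\Cbar)$ are $C_1$ fields. Consequently~\cite[X, \S\S4, 7]{Ser}
\begin{equation}\label{eq:Tsen}
\HH^i(K,\Kbar^\times)=0\ \ (i\geq1),\qquad \HH^2(K,\mu_2)=0,\qquad \Br\kk(C)=\HH^2(K,\kk(\Cbar)^\times),
\end{equation}
and the same holds over every finite extension of $K$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing the descent maps}\label{sec:maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the right vertical map. The subgroup $\Br C\subseteq\Br\kk(C)$ is the kernel of $\divv_*\colon\HH^2(K,\kk(\Cbar)^\times)\to\HH^2(K,\Div\Cbar)$~\cite[Appendix]{Lic}. By~\eqref{eq:Tsen}, we may also identify $\Br\kk(C)$ with $\HH^2(K,\kk(\Cbar)^\times/\Kbar^\times)$. The connecting map of
\[
0\to\kk(\Cbar)^\times/\Kbar^\times\xrightarrow{\divv}\Div\Cbar\to\Pic\Cbar\to0
\]
is then a map
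\[
\partial\colon\HH^1(K,\Pic\Cbar)\to\Br C.
\]
This is the usual isomorphism between these groups; see~\cite[\S2]{Lic} or~\cite[\S2]{Cre}. (Sign conventions play no role for $2$-torsion classes.) The right vertical map in~\eqref{eq:main} is induced by $J(\Kbar)\subset\Pic\Cbar$, followed by $\partial$.

Let $\Lambda\subset\Div\Cbar$ be the free abelian group on $\Omega$, and let $\Lambda_0$ be its subgroup of degree $0$ divisors. For $T=\sum T_\omega\,\omega\in\Lambda$, put
\[
\eps(T)=\left((-1)^{T_\omega}\right)_{\omega}\in\mu_2(\Lbar),
\qquad
\varphi(T)=\prod_{\omega}(x-\alpha_\omega)^{T_\omega}\in\kk(\Cbar)^\times.
\]
Both maps are homomorphisms of Galois modules. The first fits into an exact sequence
\begin{equation}\label{eq:lattice}
0\to\Lambda\xrightarrow{\ 2\ }\Lambda\xrightarrow{\ \eps\ }\mu_2(\Lbar)\to0,
\end{equation}
and it identifies $\Lambda_0/2\Lambda_0$ with $M:=\ker\left(\N\colon\mu_2(\Lbar)\to\mu_2\right)$, a group of order $8$. The divisor of $x-\alpha_\omega$ is $2\omega$ minus the polar divisor of $x$, so
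\begin{equation}\label{eq:div}
\divv\varphi(T)=2T\qquad\text{for all }T\in\Lambda_0.
\end{equation}
Thus $\eps(T)\mapsto[T]$, for $T\in\Lambda_0$, defines a homomorphism $\lambda\colon M\to J[2]$, and the sequence
\begin{equation}\label{eq:M}
0\to\mu_2\to M\xrightarrow{\ \lambda\ }J[2]\to0
\end{equation}
is exact. Indeed, write $\Omega=\{\omega_1,\dots,\omega_4\}$. The four classes $[\omega_i-\omega_1]$ are distinct because $C$ has genus $1$, so $\lambda$ is onto and its kernel has order $2$. The kernel contains $-1$, since $\omega_1+\omega_2-\omega_3-\omega_4$ is the divisor of $y/\varphi(\omega_3+\omega_4)$.

We obtain an embedding $J[2]\isom M/\mu_2\subset\mu_2(\Lbar)/\mu_2$, sending $[T]$ to $\pm\eps(T)$. The middle vertical map in~\eqref{eq:main} is the induced map
\[
\rho\colon\HH^1(K,J[2])\to\HH^1(K,\mu_2(\Lbar)/\mu_2)=L^\times/L^{\times2}K^\times,
\]
where the equality comes from Kummer theory and $\HH^2(K,\mu_2)=0$. Let
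\[
j\colon\HH^1(K,M)\to\HH^1(K,\mu_2(\Lbar))=L^\times/L^{\times2}
\]
be induced by the inclusion. By construction,
\begin{equation}\label{eq:rho}
\rho(\lambda_*\xi)=j(\xi)\bmod K^\times\qquad\text{for all }\xi\in\HH^1(K,M).
\end{equation}

\begin{lemma}\label{lem:onto}
The map $\lambda_*\colon\HH^1(K,M)\to\HH^1(K,J[2])$ is onto, the image of $j$ consists of the classes of square norm, and the image of $\rho$ is $\ker\N$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:M} and $\HH^2(K,\mu_2)=0$. The second follows from the exact sequence $0\to M\to\mu_2(\Lbar)\xrightarrow{\N}\mu_2\to0$. Together with~\eqref{eq:rho}, they give the third.
\end{proof}

Since $\Br K=0$, every point of $J(K)$ is the class of a $K$-rational divisor $D=\sum n_QQ$ of degree $0$. We may choose $D$ to avoid $\Omega$ and the poles of $x$. The diagonal map in~\eqref{eq:main} sends $[D]$ to the class of
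\[
(x-\alpha)(D):=\prod_Q(x(Q)-\alpha)^{n_Q}\in L^\times.
\]
The next lemma shows that this map is well defined and that the triangle commutes.

\begin{lemma}\label{lem:triangle}
For every such $D$, the class of $(x-\alpha)(D)$ in $L^\times/L^{\times2}K^\times$ is $\rho(\delta[D])$.
\end{lemma}

\begin{proof}
Choose a degree $0$ divisor $E$ on $\Cbar$, avoiding $\Omega$, with $2E\sim D$. Then $\delta[D]$ is represented by $\sigma\mapsto[\sigma E-E]$. The divisor $E+\iota E$ is pulled back from $\PP^1$ and has degree $0$, so it is principal. Hence there is a function $g\in\kk(\Cbar)^\times$ with
\[
\divv g=D-E+\iota E.
\]
Let $s=g|_\Omega\in\Lbar^\times$. As $g\cdot\iota g$ has divisor $D+\iota D$, we can scale $g$ so that $g\cdot\iota g=\prod_Q(x(Q)-x)^{n_Q}$. Restricting to $\Omega$ gives $s^2=(x-\alpha)(D)$.

Given $\sigma\in G_K$, use~\eqref{eq:M} to write $\sigma E-E=T+\divv u$ with $T\in\Lambda_0$. Since $\sigma D=D$ and $\iota T=T$, the functions $\sigma g/g$ and $\iota u/u$ have the same divisor. At each $\omega\in\Omega$ the function $y$ is a uniformizer and $\iota y=-y$, so
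\[
(\iota u/u)(\omega)=(-1)^{\ord_\omega u}=(-1)^{T_\omega}.
\]
Therefore $\sigma s/s=c\,\eps(T)$ for some $c\in\Kbar^\times$. Squaring shows that $c=\pm1$. So the Kummer cocycle of $(x-\alpha)(D)$, taken modulo $\mu_2$, is the image of $\sigma\mapsto[\sigma E-E]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Corestriction as a connecting map}\label{sec:h}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Quaternion symbols are bilinear, so the formula for $h$ defines a homomorphism
\[
h\colon L^\times/L^{\times2}\to(\Br\kk(C))[2].
\]
To compute it we need only the description of a quaternion algebra as a cyclic algebra~\cite[XIV, \S\S1--2]{Ser}. Let $K'/K$ be finite, let $a\in K'^\times$ and $b\in\kk(C_{K'})^\times$, and let $\chi_a\in\HH^1(K',\Z/2\Z)$ be the character of $K'(\sqrt a)$. Then $(a,b)_2$ is the image of $\chi_a$ under
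\begin{equation}\label{eq:cyclic}
\HH^1(K',\Z/2\Z)\longrightarrow\HH^2(K',\Z)\xrightarrow{\ n\mapsto b^n\ }\HH^2(K',\kk(\Cbar)^\times),
\end{equation}
where the first arrow is the connecting map of $0\to\Z\xrightarrow{2}\Z\to\Z/2\Z\to0$. Replacing $\Z$ by $\Lambda$ gives the corestriction. Let $\beta$ denote the connecting map of~\eqref{eq:lattice}.

\begin{lemma}\label{lem:cor}
For all $\ell\in L^\times/L^{\times2}=\HH^1(K,\mu_2(\Lbar))$, we have $h(\ell)=\varphi_*\beta(\ell)$.
\end{lemma}

\begin{proof}
For a finite extension $K'/K$, let $\Phi_{K'}$ be the composition
\[
\HH^0(K',\Lbar^\times)\xrightarrow{\text{Kummer}}\HH^1(K',\mu_2(\Lbar))\xrightarrow{\ \beta\ }\HH^2(K',\Lambda)\xrightarrow{\ \varphi_*\ }\HH^2(K',\kk(\Cbar)^\times).
\]
Corestriction commutes with connecting maps and with maps of $G_K$-modules, so $\Cor\circ\,\Phi_{K'}=\Phi_K\circ\Cor$. We must show that $h(\ell)=\Phi_K(\ell)$ for $\ell\in L^\times$. Both sides are homomorphisms, so we may assume that $\ell$ equals $1$ outside the Galois orbit of one point $\omega$.

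Take $K'=K(\alpha_\omega)$ and $a=\ell(\omega)$. Let $\ell'\in\HH^0(K',\Lbar^\times)$ have the value $a$ at $\omega$ and $1$ elsewhere. Its corestriction is the product of its conjugates under $G_K/G_{K'}$, which is $\ell$. Its Kummer class is $\chi_a$, placed in the coordinate $\omega$. In that coordinate~\eqref{eq:lattice} is the sequence $0\to\Z\to\Z\to\Z/2\Z\to0$, and $\varphi$ is $n\mapsto(x-\alpha_\omega)^n$. By~\eqref{eq:cyclic}, $\Phi_{K'}(\ell')=(a,x-\alpha_\omega)_2$, and so
\[
h(\ell)=\Cor\left((a,x-\alpha_\omega)_2\right)=\Cor\Phi_{K'}(\ell')=\Phi_K(\ell).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:square}
The map $h$ induces a homomorphism $\ker\N\to(\Br C)[2]$, and the square in~\eqref{eq:main} commutes.
\end{theorem}

\begin{proof}
By~\eqref{eq:div} and the definition of $\lambda$, we have a morphism of short exact sequences of Galois modules
\begin{equation}\label{eq:key}
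\xymatrix{
0\ar[r] & \Lambda_0\ar[r]^-{2}\ar[d]^{\varphi} & \Lambda_0\ar[r]^-{\eps}\ar@{^{(}->}[d] & M\ar[r]\ar[d]^{\lambda} & 0\\
0\ar[r] & \kk(\Cbar)^\times/\Kbar^\times\ar[r]^-{\divv} & \Div\Cbar\ar[r] & \Pic\Cbar\ar[r] & 0.
}
\end{equation}
The top row also maps to~\eqref{eq:lattice}, by inclusion. Lemma~\ref{lem:cor} and the naturality of connecting maps give
\begin{equation}\label{eq:identity}
h(j(\xi))=\varphi_*\beta(j(\xi))=\partial(\lambda_*\xi)\qquad\text{for all }\xi\in\HH^1(K,M),
\end{equation}
where $\lambda_*\xi$ is now taken in $\HH^1(K,\Pic\Cbar)$.

By Lemma~\ref{lem:onto}, every class of square norm has the form $j(\xi)$, so $h$ maps it into $\Br C$. The class of an element of $K^\times$ is $j(\xi)$ with $\xi$ coming from $\HH^1(K,\mu_2)$. Since $\lambda$ kills $\mu_2$, the map $h$ kills this class. Thus $h$ induces a map $\ker\N\to(\Br C)[2]$. Finally, every element of $\HH^1(K,J[2])$ has the form $\lambda_*\xi$, and by~\eqref{eq:rho} the two ends of~\eqref{eq:identity} are its images along the two paths around the square.
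\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A finite group of unramified classes}\label{sec:Selmer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\varpi\colon Z\to W$ be the normalization of $W$ in $L$. The curve $Z$ is smooth and projective, but may be disconnected. The model $y^2=f(x)$ has \defi{good reduction} at a closed point $t\in W$ if the coefficients of $f$ are regular at $t$ and the reduction $\bar f\in k[x]$, regarded as a binary quartic, has four distinct zeros on $\PP^1$. In other words, $\bar f$ is separable of degree $3$ or $4$.

At such a point, write the completion of $K$ as $K_t=k((\tau))$. Hensel's lemma gives
\begin{equation}\label{eq:split}
f(x)=\prod_{i=1}^4(a_ix-b_i),\qquad a_i,b_i\in k[[\tau]],
\end{equation}
where $a_1,a_2,a_3$ are units and $a_4\neq0$. In particular $L\otimes_KK_t=K_t^4$, so there are four points of $Z$ above $t$, all unramified.

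Fix a finite set $S\subset W$ outside which the model has good reduction. An element $\ell\in L^\times$ is \defi{$S$-unramified} if, for each $t\notin S$, the four valuations $v_P(\ell)$ with $P\in\varpi^{-1}(t)$ have the same parity. This depends only on the class of $\ell$ modulo $L^{\times2}K^\times$. The $S$-unramified classes in $\ker\N$ form the group $\Sunr$.

\begin{theorem}\label{thm:finite}
The group $\Sunr$ contains $h^{-1}(\Br X)$ and is finite.
\end{theorem}

\begin{proof}
Let $\ell\in L^\times$ have square norm, suppose that $h(\ell)\in\Br X$, and let $t\notin S$. Write $\ell_i\in K_t^\times$ for the image of $\ell$ under $\alpha\mapsto b_i/a_i$, and $n_i$ for its valuation. We must show that the $n_i$ have the same parity.

Put $F=\kk(C_{K_t})=K_t(x)(\sqrt f)$. Corestriction commutes with base change~\cite[\S3.8]{CTS}, and $L$ splits over $K_t$, so the image of $h(\ell)$ in $\Br F$ is $\sum_i(\ell_i,x-b_i/a_i)_2$. The group $K_t^\times/K_t^{\times2}$ is generated by $\tau$, and $(\tau,\tau)_2=(\tau,-1)_2=0$. Hence $(\ell_i,a_i)_2=0$, and the image of $h(\ell)$ is
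\[
(\tau,q)_2,\qquad\text{where }q=\prod_{i=1}^4(a_ix-b_i)^{n_i}.
\]

The Gauss valuation of $K_t(x)$ has uniformizer $\tau$ and residue field $k(x)$. Both $f$ and $q$ are units for it, and $\bar f$ is not a square. It therefore extends to a discrete valuation of $F$ with uniformizer $\tau$ and residue field $k(x)(\sqrt{\bar f})$. Let $R$ be the valuation ring. Since $X$ is proper over $k$, the map $\operatorname{Spec}F\to X$ extends to $\operatorname{Spec}R$. Thus $(\tau,q)_2$ comes from $\Br R$, and its residue is trivial. That residue is the square class of $\bar q$~\cite[Example~7.1.5]{GS}.

So $\bar q$ is a square in $k(x)(\sqrt{\bar f})$, which means that $\bar q\in\bar f^{\,r}\,k(x)^{\times2}$ for some $r\in\{0,1\}$. Comparing orders of vanishing at the simple zeros $\bar b_i/\bar a_i$ of $\bar f$, for $i\leq3$, gives $n_1\equiv n_2\equiv n_3\equiv r\pmod2$. The sum of all four $n_i$ is the valuation of $\N(\ell)$, which is even. Hence $n_4\equiv r\pmod 2$ as well. This proves the containment.

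For finiteness, we may assume that $S$ contains a point $t_0$, since enlarging $S$ can only enlarge the group. Let $\ell$ be $S$-unramified, and let $B$ be the sum of the finitely many points $t\notin S$ above which its valuations are odd. As $\Pic^0W$ is divisible, there is an $a\in K^\times$ with
\[
\divv a\equiv B-(\deg B)\,t_0\pmod{2\Div W}.
\]
Then $a\ell$ has even valuation at every point of $Z\setminus\varpi^{-1}(S)$. It is thus enough to show that the classes in $L^\times/L^{\times2}$ with this property form a finite group. Those that also have even valuation at the finitely many points of $\varpi^{-1}(S)$ form a subgroup of finite index. Since $k^\times=k^{\times2}$, the map $\ell\mapsto[\frac12\divv\ell]$ embeds this subgroup in the finite group $(\Pic Z)[2]$.
\end{proof}

Lemmas~\ref{lem:onto} and~\ref{lem:triangle} and Theorems~\ref{thm:square} and~\ref{thm:finite} together prove Theorem~\ref{thm:main}.

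%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
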